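\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\def \Z {{\mathbb Z}}
\def \R {{\mathbb R}}
\def \N {{\mathbb N}}
\def \P {{\mathbb P}}
\def \E {{\mathbb E}}
\def \cH {{\mathcal H}}
\def \cM {{\mathcal M}}
\def \cp {\mathrm{cap}}
\def \dist {\mathrm{dist}}

\begin{document}
\title{Martin boundary and boundary Harnack principle\\
for the complement of a Brownian path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be the trace of Brownian motion in $\R^3$. We prove that, almost surely, (i) $\R^3\setminus W$ is a H\"older domain but not a John domain, (ii) the best constant in the boundary Harnack principle at scale $r$, for a path of finite duration, lies between two negative powers of $r$, (iii) ratios of positive harmonic functions vanishing on $W$ are nevertheless H\"older continuous up to $W$, and (iv) the Martin boundary of $\R^3\setminus W$ is $W\cup\{\infty\}$, with every point minimal. Parts (i) and (ii) confirm two predictions of Gao, Li, Li, Liu and Liu. Parts (iii) and (iv) hold simultaneously for all closed subsets of $W$.

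\medskip\noindent
{\it AMS} 2020 {\it subject classifications.} 60J65, 31C35, 31B25.\\
{\it Key words and phrases.} Brownian motion, Martin boundary, boundary Harnack principle, quasihyperbolic distance, Wiener sausage.
\end{abstract}

\section{Introduction and main results}
\label{S.1}

The positive harmonic functions on a domain are well understood when its boundary is equally accessible at all locations and all length scales, as is the case for Lipschitz domains and for uniform domains. A Brownian path in $\R^3$ is a natural boundary for which no such uniformity is expected. It has positive capacity \cite{DEK}, and in exceptional places it winds so densely that it almost seals off part of space. In this paper we quantify this defect, and show that it does not affect the Martin boundary. Section \ref{S.1.1} recalls the deterministic theory. Section \ref{S.1.2} contains our results on the geometry of the complement, and Section \ref{S.1.3} those on its harmonic functions. Section \ref{S.1.4} comments on the methods and lists two conjectures. Sections \ref{S.2}--\ref{S.4} contain the proofs.

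\subsection{Positive harmonic functions outside closed sets}
\label{S.1.1}

Let $A\subset\R^3$ be a non-empty closed set of Lebesgue measure zero such that $\Omega=\R^3\setminus A$ is connected. Put $d_A(x)=\dist(x,A)$, and fix $x_0\in\Omega$. We write $B(x,r)$ for an open ball, and $D_0\Subset D$ when $\overline{D_0}$ is a compact subset of $D$.

For $D$ open, let $\cH(A,D)$ be the set of strictly positive harmonic functions on $D\setminus A$ that are bounded on compact subsets of $D$ and tend to $0$ at every point of $A\cap D$ outside a polar set. The \emph{boundary Harnack principle} (BHP) for domains $D_0\Subset D$, with constant $\Gamma$, is the inequality
\begin{equation}
\label{bhp}
\sup_{D_0\setminus A}\frac uv\le\Gamma\inf_{D_0\setminus A}\frac uv,\qquad u,v\in\cH(A,D).
\end{equation}
For $a>1$, let $\Theta_{A,a}(r)$ be the smallest $\Gamma$ for which \eqref{bhp} holds with $D_0=B(\xi,r)$ and $D=B(\xi,ar)$ for all $\xi\in A$. The BHP is called \emph{uniform} when $\Theta_{A,a}(r)$ stays bounded as $r\downarrow0$ for some $a$.

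Let $G$ be the Green function of $\Omega$, normalised to have singularity $|x-y|^{-1}$, and put $\cM(x,y)=G(x,y)/G(x_0,y)$. The \emph{Martin compactification} of $\Omega$ is the compactification to which the functions $\cM(x,\cdot)$, $x\in\Omega$, extend continuously, and whose boundary points they separate. A boundary point $\xi$ is \emph{minimal} when every harmonic function $u$ with $0\le u\le\cM(\cdot,\xi)$ is a multiple of $\cM(\cdot,\xi)$. Each positive harmonic function is the integral of $\cM(\cdot,\xi)$ against a unique measure on the minimal points \cite[Chapter 8]{AG}.

The Martin boundary equals the Euclidean boundary for bounded Lipschitz domains \cite{HW}, non-tangentially accessible domains \cite{JK} and uniform domains \cite{A1}. All of these satisfy the uniform BHP. A non-uniform BHP holds much more generally, for instance in the twisted H\"older domains of order larger than $1/2$ of \cite{BB1}. However, it does not identify the Martin boundary: this may differ from the Euclidean boundary for domains that are only slightly rougher than Lipschitz \cite{BB2}.

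We need two geometric notions. The \emph{quasihyperbolic distance} in an open set $D\ne\R^3$ is
\[
k_D(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{\dist(z,D^c)},
\]
where $\gamma$ runs over the rectifiable curves in $D$ from $x$ to $y$, and $\inf\emptyset=\infty$. A positive harmonic function $u$ on $D$ satisfies $|\nabla\log u|\le3/\dist(\cdot,D^c)$, so that
\begin{equation}
\label{harnack}
u(x)\le e^{3k_D(x,y)}u(y).
\end{equation}
We call $\Omega$ a \emph{John domain} when each $x\in\Omega$ can be joined to $x_0$ by a curve all of whose points $y$ satisfy $d_A(y)\ge c|y-x|$. Following \cite{SS}, we call it a \emph{H\"older domain} when $k_\Omega(x,x_0)\le p\log^+(1/d_A(x))+C$. Since $\Omega$ is unbounded, we require these conditions for $x$ in each bounded set, with positive constants that may depend on the set. John domains are H\"older domains.

\subsection{Geometry of the complement of a Brownian path}
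\label{S.1.2}

Let $(\beta(t),\,t\ge0;\,\P_x,\,x\in\R^3)$ be Brownian motion, and put
\[
W=\beta[0,\infty),\qquad W_s=\beta[0,s],\quad 0<s<\infty .
\]
Almost surely, $W$ is closed and has Lebesgue measure zero. Gao, Li, Li, Liu and Liu \cite{G} proved that its complement is a twisted H\"older domain of every order less than $1$. They predicted \cite[Section 1.3]{G} that it is not of order $1$, i.e., not a John domain. We confirm this, and show that the quasihyperbolic distance still grows only logarithmically, as it does in a John domain.

\begin{theorem}
\label{T1}
There are constants $p,C<\infty$ such that the following hold $\P_0$-a.s.

\noindent
\textup{(a)} For every $R>0$ there is a random $C_R<\infty$ such that, for all non-empty closed $A\subset W$ and all $x,y\in B(0,R)\setminus A$,
\[
k_{\R^3\setminus A}(x,y)\le p\log^+\frac1{d_A(x)}+p\log^+\frac1{d_A(y)}+C_R .
\]
In particular, $\R^3\setminus A$ is connected and is a H\"older domain.

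\noindent
\textup{(b)} For every $s>0$ and all sufficiently small $r$ there is an $x\in B(0,1)\setminus W$ such that every curve from $x$ to $\partial B(x,r)$ contains a point $y$ with
\[
|y-x|\ge\frac r3,\qquad d_{W_s}(y)\le\frac{Cr}{\log(1/r)} .
\]
In particular, neither $\R^3\setminus W_s$ nor $\R^3\setminus W$ is a John domain.
\end{theorem}

The logarithmic order in (a) is optimal, because $k_\Omega(x,x_0)\ge\log(d_A(x_0)/d_A(x))$ in every domain.

\subsection{Positive harmonic functions outside a Brownian path}
\label{S.1.3}

It is shown in \cite{G} that \eqref{bhp} holds for all closed $A\subset W$, with one a.s.\ finite constant. It is also predicted there that the uniform BHP fails. The next theorem gives a tail estimate for the constant, and shows that the failure is of polynomial order.

\begin{theorem}
\label{T2}
\textup{(a)} Let $D_0\Subset D$ be bounded domains. There is a random variable $\Gamma$ such that \eqref{bhp} holds for all closed $A\subset W$, and
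\[
\sup_{x\in\R^3}\P_x(\Gamma>t)\le Ct^{-c},\qquad t\ge1,
\]
where $c,C>0$ depend on $D_0$ and $D$ only.

\noindent
\textup{(b)} For every $a>1$ there are constants $0<c_1\le c_2<\infty$ such that $\P_0$-a.s., for every $s>0$ and all sufficiently small $r$,
\[
r^{-c_1}\le\Theta_{W_s,a}(r)\le r^{-c_2}.
\]
\end{theorem}

The usual route to the Martin boundary, through the uniform BHP, is therefore not available. Our main results say that the two principal consequences of the uniform BHP remain true at every point of the path.

\begin{theorem}
\label{T3}
There is a constant $\alpha>0$ such that the following holds $\P_0$-a.s. For every ball $B=B(x,r)$ there is a random $C_B<\infty$ such that, for all closed $A\subset W$ and all $u,v\in\cH(A,B(x,2r))$,
\[
\left|\frac{u(y)\,v(y')}{v(y)\,u(y')}-1\right|\le C_B\,|y-y'|^\alpha,\qquad y,y'\in B\setminus A .
\]
\end{theorem}

\begin{theorem}
\label{T4}
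$\P_0$-a.s., for every closed $A\subset W$, the Martin compactification of $\R^3\setminus A$ is the one-point compactification $\R^3\cup\{\infty\}$, and every point of $A\cup\{\infty\}$ is minimal.
\end{theorem}

Thus the positive harmonic functions outside $W_s$ correspond one-to-one to the non-zero finite measures on $W_s\cup\{\infty\}$. Double points, cut points and all other exceptional points of the path carry exactly one minimal harmonic function each, up to a multiple.

\subsection{Discussion and open problems}
\label{S.1.4}

{\bf Methods.} The main new ingredient is an exponential tail estimate for the quasihyperbolic cost of crossing a cube (Lemmas \ref{Lcube}--\ref{Lchain}). Averaging over straight lines just fails to give this, because $\int d_W^{-1}$ diverges logarithmically. We use instead the volumes and the projections of Wiener sausages, at a mesh adapted to the deviation being estimated.

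That a logarithmic quasihyperbolic bound leads to a BHP is known from the work of Aikawa \cite{A2}. We need a quantitative version without a capacity assumption, which we prove by an iteration in the spirit of De Silva and Savin \cite{DS}. The lower bounds use embedded binary trees as in R\'ath \cite{R}; related first passage estimates for random interlacements are in \cite{AP}, \cite{P}. Counting the shells around a fixed point in which the BHP constant is bounded is an idea from \cite{G}. We make this count at all points simultaneously, and then use the classical oscillation argument of \cite{JK}, \cite{A1}. No result of \cite{G} is used in the proofs.

\medskip\noindent
{\bf Other sets and dimensions.} As pointed out in \cite{G}, the scaling limit of loop-erased random walk \cite{K} can be realised as a closed subset of $W$. Theorems \ref{T1}(a), \ref{T2}(a), \ref{T3} and \ref{T4} therefore apply to it. In dimension four and higher the Brownian path is polar. In dimension two the complementary components of $W_s$ in the Riemann sphere are simply connected, and their Martin boundaries are given by prime ends.

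\medskip\noindent
{\bf Sharp asymptotics.} We do not identify the best values of $p,\alpha,c_1,c_2$. The following statements remain open.

\begin{conjecture}
For every $a>1$ and $s>0$, $\log\Theta_{W_s,a}(r)/\log(1/r)$ converges a.s.\ as $r\downarrow0$ to a constant depending on $a$ only.
\end{conjecture}

\begin{conjecture}
The order $r/\log(1/r)$ in Theorem \textup{\ref{T1}(b)} cannot be replaced by a smaller one.
\end{conjecture}

The heuristic for the second conjecture is that about $H$ crossings of a shell of radius $r$ should be needed to block all passages of width $r/H$. This has probability exponentially small in $H$, while the number of available shells is only polynomial in $1/r$.

\section{Proof of Theorem \ref{T1}}
\label{S.2}

Throughout, $c$ and $C$ are positive finite constants that may change from line to line. For any set $K$ we put $K^\epsilon=\{y\colon d_K(y)<\epsilon\}$, and $|\cdot|$ also denotes volume or area. Cubes are open and parallel to the axes, and $\lambda Q$ is the cube $Q$ dilated by $\lambda$ about its centre. We write $W^{(l)}$ for the union of the traces of $l$ independent Brownian motions. All estimates for $W^{(l)}$ are uniform in the starting points.

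\subsection{Upper bound for one cube}
\label{S.2.1}

For a cube $Q$, an open set $D$ and $\eta\in(0,1)$, let $F_\eta(Q,D)$ be the infimum of the radii of the $k_D$-balls that cover a fraction at least $1-\eta$ of the volume of $Q$. For $K$ closed, put
\[
F(Q,K)=F_{1/10}(Q,9Q\setminus K).
\]
This is increasing in $K$, and depends only on $K\cap9Q$.

Let $\pi_1,\pi_2,\pi_3$ be the projections onto the coordinate planes. For a cube $Q$ of side $1$ and any set $K$, define
\[
V_j=2^j\,|Q\cap K^{2^{-j}}|,\qquad P_j=\sum_{i=1}^3|\pi_i(Q\cap K^{2^{-j}})|,\qquad
S(Q,K)=\sum_{j\ge1}j^{-6/5}(V_j+jP_j).
\]
For other cubes, define $S(Q,K)$ by rescaling $Q$ and $K$ together. As a function of $K$, it is increasing, subadditive, and continuous along increasing unions. It depends only on $K\cap2Q$, and vanishes when this set is empty.

For $H\in\N$, divide $Q$ into $H^3$ equal cubes $q$, called cells, and put
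\[
Z_H(Q,K)=H^{-2}\sum_qS(3q,K)^{5/2},\qquad U_H(Q,K)=Z_H(Q,K)\wedge H .
\]

\begin{lemma}
\label{Lcube}
There is a constant $C_1$ such that $F(Q,K)\le C_1(H+Z_H(Q,K))$ for all cubes $Q$, all closed $K$ and all $H\in\N$.
\end{lemma}

\begin{proof}
We use the following observation twice. Let $I$ be $(0,1)$ or $\{1,\dots,H\}$, with the uniform probability measure. Suppose that in each coordinate direction a fraction at most $\eta/3$ of the lines of $I^3$ is declared bad. If $y,z$ are independent and uniform in $I^3$, then each of the three lines used in
\[
z\to(y_1,z_2,z_3)\to(y_1,y_2,z_3)\to y
\]
is uniformly distributed. Hence some $z$ is joined along three good lines to a fraction at least $1-\eta$ of all $y$.

We first show that
\begin{equation}
\label{crude}
F_\eta(Q,3Q\setminus K)\le C_\eta\,(1+S(Q,K)^{5/2}).
\end{equation}
We may assume that $Q$ has side $1$ and that $S=S(Q,K)<\infty$. Put $J=1+\lfloor(6S/\eta)^{5/4}\rfloor$. Since $P_j$ decreases in $j$, we have $S\ge J^{4/5}P_J$, and so $P_J\le\eta/6$. On $Q\setminus K^{2^{-J}}$, the reciprocal of the distance to the complement of $3Q\setminus K$ is at most
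\[
g=2+\sum_{j=1}^{J-1}2^{j+1}1_{K^{2^{-j}}},\qquad\text{and}\qquad\int_Qg\le b:=2+2J^{6/5}S .
\]
Declare a line of $Q$ bad if it meets $K^{2^{-J}}$ or if the integral of $g$ over it exceeds $6b/\eta$. The observation gives $F_\eta(Q,3Q\setminus K)\le18b/\eta$, which implies \eqref{crude}.

Now apply \eqref{crude} to each $3q$, with $\eta=1/540$. We obtain a $k_{9q\setminus K}$-ball $E_q$ of radius $f_q=C(1+S(3q,K)^{5/2})$ that covers a fraction at least $19/20$ of $q$ and of each adjacent cell. Thus $E_q\cap E_{q'}\ne\emptyset$ for adjacent cells. Since $9q\subset9Q$, the $k_{9Q\setminus K}$-diameter of $E_q$ is at most $2f_q$. Declare a row of $H$ cells bad if the sum of $f_q$ along it exceeds $60b'$, where $b'=H^{-2}\sum_qf_q$. By the observation with $\eta=1/20$, one $k_{9Q\setminus K}$-ball of radius $360b'$ contains $E_q$ for a fraction at least $19/20$ of the cells. As $(19/20)^2>9/10$, we get $F(Q,K)\le360b'$.
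\end{proof}

\begin{lemma}
\label{Lmom}
If $Q$ has side $\ell$, then
\[
\E_x\big(S(Q,W)+S(Q,W)^{5/2}\big)\le C\,(1+\dist(x,Q)/\ell)^{-1}.
\]
\end{lemma}

\begin{proof}
Take $\ell=1$. The probability of hitting $\overline{2Q}$ is bounded by the right-hand side. By the strong Markov property and Minkowski's inequality, it is therefore enough to bound $\E_x(V_j^3)$ and $\E_x((jP_j)^3)$ uniformly in $x$ and $j$. For a measurable family of compact sets $E_z$, ordering the hitting times gives Kac's bound
\begin{equation}
\label{kac}
\E_x\Big[\Big(\int1_{\{W\cap E_z\ne\emptyset\}}\,dz\Big)^3\Big]\le6\Big(\sup_y\int\P_y(W\cap E_z\ne\emptyset)\,dz\Big)^3 .
\end{equation}
For $V_j$, take $E_z=\overline{B(z,2^{-j})}$ with $z\in Q$. The hitting probability is at most $2^{-j}/|y-z|$, and the claim follows.

For $P_j$, let $\gamma_z=Q\cap\pi_i^{-1}(z)$ with $z\in\pi_iQ$, and let $E_z$ be the closed $2^{-j}$-neighbourhood of this segment. The positive superharmonic function $\phi(y)=\int_{\gamma_z}|y-w|^{-1}|dw|$ is at most $1/|\pi_iy-z|$. On $E_z$ it is at least $\int_0^{1/2}(t+2^{-j})^{-1}dt\ge j/2$. Hence
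\[
\P_y(W\cap E_z\ne\emptyset)\le\frac2{j\,|\pi_iy-z|},
\]
whose integral over the square $\pi_iQ$ is at most $C/j$. Apply \eqref{kac} again.
\end{proof}

\begin{lemma}
\label{Lincr}
There is a constant $C_2$ such that, for all $Q,H,x$, all sets $K$ and all $m\in\N$,
\[
\P_x\big(U_H(Q,K\cup W)-U_H(Q,K)>2C_2m\big)\le2^{-m}.
\]
\end{lemma}

\begin{proof}
Write $U(\cdot)=U_H(Q,\cdot)$. We first show that
\begin{equation}
\label{mean}
\E_x\big(U(K\cup W)-U(K)\big)\le C_2 .
\end{equation}
Put $s_q=S(3q,K)$. If $\sum_qs_q^{5/2}\ge H^3$, then the left-hand side is zero, so assume the contrary. Let $g_q=(1+\dist(x,q)/\ell)^{-1}$, where $\ell$ is the side of a cell. There are $H^3$ cells, of which at most $Ck^3$ are within distance $k\ell$ of $x$ for $k\ge1$. Hence $\sum_qg_q\le CH^2$ and $\sum_qg_q^{5/2}\le CH^{1/2}$. Use subadditivity, the inequality $(s+t)^{5/2}-s^{5/2}\le C(s^{3/2}t+t^{5/2})$, Lemma \ref{Lmom} and H\"older's inequality, to bound the left-hand side of \eqref{mean} by
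\[
CH^{-2}\sum_q(s_q^{3/2}+1)g_q\le CH^{-2}\big((H^3)^{3/5}(H^{1/2})^{2/5}+H^2\big)\le C .
\]

We now iterate as in Khas'minskii's lemma. The process $Y_t=U(K\cup\beta[0,t))-U(K)$ is adapted, non-decreasing and left-continuous, with $Y_0=0$. For $y\ge0$ let $T=\inf\{t\colon Y_t>y\}$. On $\{T<\infty\}=\{Y_\infty>y\}$ we have $Y_T\le y$. The strong Markov property at $T$, and \eqref{mean} with $K\cup\beta[0,T)$ in place of $K$, give
\[
\P_x(Y_\infty>y+2C_2)\le\tfrac12\,\P_x(Y_\infty>y).\qedhere
\]
\end{proof}

\subsection{Upper bound for chains of cubes}
\label{S.2.2}

Fix $x\in\R^3$ and $0<r_1<r_2$. Let $\sigma_0$ be the hitting time of the shell $\{r_1\le|y-x|\le r_2\}$. On $\{\sigma_0<\infty\}$, let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $|\beta-x|$ has changed by a factor $6/5$ or $5/6$, and put
\[
R_i=|\beta(\sigma_i)-x|,\qquad N=1+\max\{i\colon R_i\le6r_2/5\}.
\]
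Put $N=0$ on $\{\sigma_0=\infty\}$. The path meets the shell only during $[\sigma_0,\sigma_N)$. Since $R_i^{-1}$ is a martingale, each step is outward with probability $6/11$. It therefore multiplies $R_i^{-1/2}$ on average by $2\sqrt{30}/11<1$. Markov's inequality and a sum over $i\ge m$ give, for every starting point,
\begin{equation}
\label{steps}
\P(N>m)\le C(r_2/r_1)^{1/2}e^{-cm}.
\end{equation}

Call two cubes \emph{linked} when their intersection has at least half the volume of each. Let $Q_0$ have centre $(1,0,0)$ and side $1/20$, so that $9Q_0\subset\{1/2<|y|<3/2\}$. Fix $\theta\in(0,1)$ such that $Q_0$ is linked to $\{\theta y\colon y\in Q_0\}$. For $x\in\R^3$, $\rho>0$ and $j\ge0$, put
\[
Q_j(x)=\{x+\rho\theta^jy\colon y\in Q_0\}.
\]

\begin{lemma}
\label{Lchain}
There are $c,C$, depending on $l$ only, such that for all $n\ge0$ and $t\ge0$,
\[
\P\Big(\sum_{j=0}^nF(Q_j(x),W^{(l)})>t\Big)\le e^{C(n+1)-ct}.
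\]
\end{lemma}

\begin{proof}
By scaling, take $\rho=1$. Fix integers $H_0,\dots,H_n\ge0$, and put $U(K)=\sum_jU_{H_j}(Q_j(x),K)$, where $U_0=0$. The $j$-th term depends only on $K\cap9Q_j(x)$. For a fixed set $K$, consider $U(K\cup\beta[0,t))$, and take $r_1=\theta^n/2$, $r_2=3/2$ above. This process is constant before $\sigma_0$ and after $\sigma_N$. During $[\sigma_i,\sigma_{i+1}]$ only a bounded number of its terms, determined by $R_i$, can change. By Lemma \ref{Lincr} and H\"older's inequality, its increment $\zeta_i$ over this interval satisfies $\E(e^{c'\zeta_i}\mid\mathcal F_{\sigma_i})\le2$ for a constant $c'>0$. Taking $m=\lfloor c't\rfloor$ in \eqref{steps}, we obtain
\[
\P\big(U(K\cup W)-U(K)>t\big)\le\P(N>m)+2^me^{-c't}\le e^{C(n+1)-ct}.
\]
Adding the $l$ paths one at a time, we get $\P(U(W^{(l)})\ge t)\le e^{C(n+1)-ct}$, with new constants that do not depend on the $H_j$.

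Suppose that the sum in the lemma exceeds $2C_1(m+n+1)$, with $m\in\N$. Then there are integers $H_j\ge0$ with $\sum_jH_j=m$ and $F(Q_j(x),W^{(l)})\ge2C_1H_j$. For this choice, Lemma \ref{Lcube} gives $U(W^{(l)})=m$. For every $\epsilon>0$, the number of choices is at most $e^{\epsilon m}(1-e^{-\epsilon})^{-n-1}$. A union bound with $\epsilon=c/2$ completes the proof.
\end{proof}

Let $D_1\Subset D$ be bounded domains. For $K$ closed, put
\[
\delta_K(y)=1\wedge\dist(y,K\cup D^c).
\]

\begin{lemma}
\label{Lqh}
Let $l\in\N$. There are a constant $p$, depending on $l$ only, and an increasing function $X(K)\ge0$ of $K\cap D$, such that for all closed $K$,
\begin{equation}
\label{qh}
k_{D\setminus K}(y,y')\le p\log\frac1{\delta_K(y)\delta_K(y')}+X(K),\qquad y,y'\in D_1\setminus K,
\end{equation}
and $\P(X(W^{(l)})>t)\le Ce^{-ct}$. Here $X,c,C$ depend on $l,D_1,D$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ with $6\rho<1\wedge\dist(D_1,D^c)$. For $n\ge0$, choose a set $\mathcal N_n\subset D_1$ of at most $C\theta^{-3n}$ points such that every point of $D_1$ is within distance $\rho\theta^n$ of $\mathcal N_n$. Let $\mathcal G$ be the family of cubes of side $\rho/20$ centred at the points of a finite net in the closed $\rho$-neighbourhood of $D_1$. This neighbourhood is connected. So, if the net is fine enough, then any two cubes of $\mathcal G$ are joined by a chain of linked cubes of $\mathcal G$, and each $Q_0(x)$ with $x\in D_1$ is linked to a cube of $\mathcal G$. Define
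\[
X'(K)=\sup_{n\ge0}\max_{x\in\mathcal N_n}\Big(\sum_{j=0}^nF(Q_j(x),K)-C_3n\Big)+\sum_{Q\in\mathcal G}F(Q,K).
\]
Every cube $Q$ appearing here satisfies $9Q\subset D$, so $X'$ is an increasing function of $K\cap D$. By Lemma \ref{Lchain} and a union bound, $X'(W^{(l)})$ has an exponential tail if $C_3$ is large enough, depending on $l$ only.

Given $y\in D_1\setminus K$, let $n\ge0$ be minimal with $6\rho\theta^n\le\delta_K(y)$, and take $x\in\mathcal N_n$ with $|x-y|\le\rho\theta^n$. Then $Q_n(x)\subset B(y,\delta_K(y)/2)$, so every point of $Q_n(x)$ is within $k_{D\setminus K}$-distance $1$ of $y$. Define $n',x'$ in the same way for $y'$. There is a chain of linked cubes that runs from $Q_n(x)$ to $Q_0(x)$, then through $\mathcal G$ without repetition, and then from $Q_0(x')$ to $Q_{n'}(x')$. If two cubes are linked, then sets covering nine tenths of each must intersect. Consequently,
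\[
k_{D\setminus K}(y,y')\le2+2C_3(n+n')+6X'(K).
\]
Since $n\le1+\log(1/\delta_K(y))/\log(1/\theta)$, this gives \eqref{qh} with $p=2C_3/\log(1/\theta)$ and $X=2+4C_3+6X'$.
\end{proof}

Theorem \ref{T1}(a) follows by taking $l=1$, $D_1=B(0,R)$ and $D=B(0,R+1)$ with $R\in\N$, because $X(A)\le X(W)<\infty$ for all closed $A\subset W$.

\subsection{Lower bound}
\label{S.2.3}

Call a closed set $K$ an \emph{$H$-cage} when it has the following two properties, where $c_*>0$ is a constant fixed in the proof of Lemma \ref{Lcage}.
\begin{itemize}
\item[(C1)] Brownian motion started in $B(0,3)$ reaches $\partial B(0,4)$ before hitting $K$ with probability at most $e^{-c_*H}$.
\item[(C2)] Every curve from $\partial B(0,3)$ to $\partial B(0,4)$ contains a point $y$ with $|y|\ge3$ and $d_K(y)\le1/H$.
\end{itemize}
Both properties are preserved when $K$ is enlarged.

\begin{lemma}
\label{Lcage}
Let $|x|=2$, and let $\tau$ be the exit time from $\{1<|y|<6\}$. For all large $H$,
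\[
\P_x\big(|\beta(\tau)|=6,\ \beta[0,\tau]\text{ is an $H$-cage}\big)\ge e^{-CH}.
\]
\end{lemma}

\begin{proof}
A Brownian path has positive Newtonian capacity a.s.\ \cite{DEK}. Fix $c_0>0$ such that the path stopped on reaching distance $1/4$ from its starting point has capacity at least $c_0$ with probability at least $1/2$. Put
\[
L_0=1/H,\qquad m_k=100\cdot2^k,\qquad L_k=m_kL_{k-1},\qquad\mathbb L_k=(L_k/10)\Z^3 .
\]
Let $n$ be maximal with $L_n\le1/100$. For large $H$ we have $n\ge1$ and $H\le e^{Cn^2}$.

Let $K$ be compact. A point $z\in\mathbb L_0$ is \emph{$0$-bad} if $\cp(K\cap\overline{B(z,L_0/2)})<c_0L_0$. A point $z\in\mathbb L_k$ is \emph{$k$-bad} if $B(z,2L_k)$ contains two $(k-1)$-bad points at distance at least $20L_{k-1}$ from each other. A point of $\R^3$ is \emph{$k$-screened} if it is within distance $L_k/10$ of a point of $\mathbb L_k$ that is not $k$-bad.

\medskip\noindent
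$\bullet$ We first show that $K$ is an $H$-cage if all points of $\{3\le|y|\le4\}$ are $n$-screened. Let $\omega_k$ be the supremum, over $k$-screened $y$, of the probability that Brownian motion from $y$ leaves $B(y,L_k)$ before hitting $K$. If $y$ is $0$-screened, then $K\cap\overline{B(y,3L_0/5)}$ has capacity at least $c_0L_0$. On this set the Green function of $B(y,L_0)$ with pole $y$ is at least $c/L_0$. Hence $\omega_0\le1-c$.

Let $y$ be $k$-screened, with $k\ge1$. The points of $B(y,L_k)$ that are not $(k-1)$-screened form a set of diameter at most $21L_{k-1}$. So at least $m_k-22$ of the spheres with centre $y$ and radius $iL_{k-1}$, $0\le i<m_k$, consist of $(k-1)$-screened points. A path must travel a distance $L_{k-1}$ to get from one sphere to the next. The strong Markov property gives $\omega_k\le\omega_{k-1}^{m_k-22}$. Since $\prod_k(1-22/m_k)>0$, it follows that $\omega_n\le e^{-cL_n/L_0}$. Applying this at the spheres of radius $3+iL_n$, $0\le i<\lfloor1/L_n\rfloor$, around the origin, we obtain (C1) with a constant $c_*>0$.

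The same induction shows that every curve from a $k$-screened point $y$ to $\partial B(y,L_k)$ contains a $0$-screened point before it leaves $\overline{B(y,L_k)}$. A $0$-screened point is within distance $L_0$ of $K$. Taking $k=n$ and $|y|=7/2$, we obtain (C2).

\medskip\noindent
$\bullet$ We next estimate the probability. A \emph{round trip} goes from $\partial B(0,2)$ to $\partial B(0,5)$ and back to $\partial B(0,2)$ without leaving $\{1<|y|<6\}$. By rotational symmetry, its probability $p_0>0$ does not depend on the starting point. Let $K$ be the trace of $J$ consecutive round trips.

If some point of $\{3\le|y|\le4\}$ is not $n$-screened, then there is an $n$-bad point within distance $L_n/10$ of it. This point is the root of a binary tree of bad points with $2^n$ leaves, all $0$-bad. The number of possible trees, including the choice of the root, is at most
\[
CH^3\prod_{k=1}^n(41m_k)^{6\cdot2^{n-k}}\le e^{C2^n}.
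\]
Fix a possible tree, and let $E$ be the union of the closed balls of radius $L_0/4$ around its leaves. A leaf is within distance $3L_k$ of its ancestor at height $k$. So $E\subset\{2.9<|y|<4.1\}$, and two leaves whose lowest common ancestor has height $k$ are at least $14L_{k-1}$ apart. Put a uniform unit mass on the surface of each ball. The Newtonian potential of this measure is bounded on $E$ by $4/L_0+\sum_{k\ge1}2^{k-1}/L_{k-1}\le CH$. Hence $\cp(E)\ge c2^n/H$.

The Green function of $\{1<|y|<5\}$ is bounded below between $\partial B(0,2)$ and $E$. So Brownian motion from $\partial B(0,2)$ hits $E$ before leaving this shell with probability at least $c\,\cp(E)$. With probability at least $1/2$, the next piece of the path, up to distance $L_0/4$, then prevents the corresponding leaf from being $0$-bad. After that, the round trip is completed with probability at least $c$. Therefore the probability that $J$ round trips are completed and all leaves are $0$-bad is at most
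\[
(p_0-c2^n/H)^J\le p_0^J\,e^{-c2^nJ/H}.
\]
Take $J=\lceil C_4H\rceil$ with $C_4$ large. The sum over all trees is then at most $p_0^J/2$. Thus, with probability at least $p_0^J/2$, the round trips are completed and form an $H$-cage. With probability bounded below, the path then exits through $\partial B(0,6)$.
\end{proof}

\begin{lemma}
\label{Lplace}
There is a $c_3>0$ such that $\P_0$-a.s., for every $s>0$ and all sufficiently small $r\in\{2^{-m}\colon m\in\N\}$, there are $x,x'\in B(0,1)$ with the following properties: $|x-x'|=10r$, the balls $B(x,r)$ and $B(x',r)$ are disjoint from $W$, and $r^{-1}(W_s-x)$ is an $H$-cage with $H=c_3\log(1/r)$.
\end{lemma}

\begin{proof}
Let $T_i$ be the hitting time of $\partial B(0,ir^{1/2})$. For $1\le i\le r^{-1/4}$, put
\[
e_i=\beta(T_i)/|\beta(T_i)|,\qquad x_i=\beta(T_i)+2re_i,\qquad x_i'=x_i+10re_i .
\]
The balls $B(x_i,r)$ and $B(x_i',r)$ are not visited before $T_i$. Call $i$ a success if the path after $T_i$, translated by $-x_i$ and scaled by $r^{-1}$, realises the event in Lemma \ref{Lcage}, and if the path then avoids both balls until $T_{i+1}$. For small $r$ this event is determined by time $T_{i+1}$. From $\partial B(x_i,6r)$, the probability of ever hitting one of the two balls is at most $1/6+1/4$. So, given the past at $T_i$, the probability of success is at least $\frac12e^{-CH}\ge r^{1/8}$, provided $c_3$ and $r$ are small.

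The probability that there is no success is at most $\exp(-\frac12r^{-1/8})$. If $i$ is the first success, then the conditional probability of hitting one of its two balls after $T_{i+1}$ is at most $Cr^{1/2}$. Both bounds are summable over $r=2^{-m}$, so the Borel--Cantelli lemma applies. All trials end before the exit time from $B(0,2r^{1/4})$, which tends to $0$ as $r\downarrow0$.
\end{proof}

Theorem \ref{T1}(b) follows from (C2), by applying Lemma \ref{Lplace} at the dyadic scale in $(r/8,r/4]$.

\section{Proof of Theorem \ref{T2}}
\label{S.3}

We use the maximum principle in the following standard form. Let $w$ be subharmonic and bounded above on an open set. If its upper limit is at most $0$ at all boundary points outside a polar set, and at infinity when the set is unbounded, then $w\le0$.

We also need a mean value inequality. Let $u,v\in\cH(A,D)$ and $\lambda\ge0$, and extend $w=(u-\lambda v)^+$ by zero on $A$. Stop Brownian motion when it hits $A$ or a sphere around its starting point. Since polar sets are not hit, optional stopping and integration over the radius give
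\begin{equation}
\label{mv}
w(y)\le\frac1{|B(y,r)|}\int_{B(y,r)}w,\qquad B(y,r)\Subset D .
\end{equation}

\subsection{Upper bound}
\label{S.3.1}

Fix bounded domains $D_0\Subset D_1\Subset D$ and $l\in\N$. With $X$ from Lemma \ref{Lqh}, put
\[
I(K)=1+\int_{D_1}\delta_K(y)^{-1/2}dy,\qquad\Lambda(K)=X(K)+\log I(K).
\]
Then $\Lambda$ is an increasing function of $K\cap D$. Under $\P_x$, the distance $d_W(y)$ is uniformly distributed on $[0,|x-y|]$. Hence $\E(I(W^{(l)}))\le C$, and
\begin{equation}
\label{tail}
\P\big(\Lambda(W^{(l)})>t\big)\le Ce^{-ct}.
\end{equation}

\begin{lemma}
\label{Lbhp}
If $A$ is closed and $\Lambda(A)<\infty$, then \eqref{bhp} holds with $\Gamma=e^{C(1+\Lambda(A))}$, where $C$ depends on $l,D_0,D_1,D$ only.
\end{lemma}

\begin{proof}
Write $\delta=\delta_A$, $I=I(A)$ and $b=3p$. Choose $z\in D_1$ with $\delta(z)^{-1/2}\le I/|D_1|$, and normalise $u(z)=v(z)=1$. By \eqref{harnack} and \eqref{qh},
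\begin{equation}
\label{poly}
M^{-1}\delta^b\le u,v\le M\delta^{-b}\quad\text{on }D_1\setminus A,\qquad M=e^{3X(A)}\delta(z)^{-b}.
\end{equation}
For $m\ge0$, put
\[
r_m=\tfrac15\,2^{-m}\dist(D_0,D_1^c),\qquad\vartheta=\tfrac12\,64^{-b},\qquad\epsilon_m=\big(\vartheta|B(0,r_m)|/I\big)^2 .
\]
By Markov's inequality, the set $\{\delta<\epsilon_m\}$ fills a fraction at most $\vartheta$ of any ball of radius $r_m$ in $D_1$. Moreover,
\[
\Xi:=M\sum_{m\ge0}\vartheta^m\epsilon_m^{-b}=2M\epsilon_0^{-b}\le e^{C(1+\Lambda(A))}.
\]

Let $s_m$ be the supremum of $u$ over the $(4r_0-2r_m)$-neighbourhood of $D_0$. By \eqref{mv} and \eqref{poly}, we have $s_m\le M\epsilon_m^{-b}+\vartheta s_{m+1}$. The sequence $(s_m)$ is bounded, so $s_0\le\Xi$.

Put $\lambda_m=\Xi M\sum_{i<m}\vartheta^i\epsilon_i^{-b}$. We claim that
\begin{equation}
\label{ind}
(u-\lambda_mv)^+\le\Xi\vartheta^m\quad\text{on the $2r_m$-neighbourhood of }D_0 .
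\end{equation}
The case $m=0$ has just been proved. Assume \eqref{ind}, and let $w=(u-\lambda_{m+1}v)^+$. On the same neighbourhood we have $w\le\Xi\vartheta^m$. We also have $w=0$ wherever $\delta\ge\epsilon_m$, because $(\lambda_{m+1}-\lambda_m)v\ge\Xi\vartheta^m$ there by \eqref{poly}. Thus \eqref{mv} with radius $r_m$ gives \eqref{ind} for $m+1$.

Letting $m\to\infty$, we find $u\le\Xi^2v$ on $D_0\setminus A$. By symmetry, also $v\le\Xi^2u$. Hence \eqref{bhp} holds with $\Gamma=\Xi^4$.
\end{proof}

Theorem \ref{T2}(a) follows from Lemma \ref{Lbhp} and \eqref{tail} with $l=1$, since $\Lambda(A)\le\Lambda(W)$.

For the upper bound in Theorem \ref{T2}(b), put $\epsilon=(a-1)/4$ and $\rho_n=(1+\epsilon)^{-n}$. Take an $\epsilon\rho_n$-net of $B(0,n)$ with at most $Cn^3\rho_n^{-3}$ points. Use Theorem \ref{T2}(a), scaling and the Borel--Cantelli lemma. If $c_2$ is large, then a.s., for all large $n$ and all points $z$ of the net, \eqref{bhp} holds for
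\[
D_0=B(z,(1+2\epsilon)\rho_n),\qquad D=B(z,(1+3\epsilon)\rho_n),\qquad\Gamma=\rho_{n-1}^{-c_2}.
\]
If $\rho_n\le r\le\rho_{n-1}$ and $|\xi-z|\le\epsilon\rho_n$, then $B(\xi,r)\subset D_0$ and $D\subset B(\xi,ar)$. Since $W_s$ is bounded, we get $\Theta_{W_s,a}(r)\le r^{-c_2}$ for all small $r$.

\subsection{Lower bound}
\label{S.3.2}

Given a small $\rho>0$, choose a dyadic $r$ with $r/4<(a+1)\rho\le r/2$, and take $x,x',H$ from Lemma \ref{Lplace}. Let $e$ be a unit vector orthogonal to $x'-x$. With $G$ the Green function of $\R^3\setminus W_s$, put
\[
y=x+\tfrac r2e,\qquad y'=x'+\tfrac r2e,\qquad u=G(\cdot,y),\qquad v=G(\cdot,y').
\]
Comparison with the Green functions of $B(x,r)$ and $B(x',r)$ gives $u(x),v(x')\ge1/r$. On $\overline{B(x,4r)}$, both $G(\cdot,y')$ and $G(\cdot,x')$ are at most $1/r$. So (C1) shows that $v(x)=G(x,y')$ and $u(x')=G(y,x')$ are at most $e^{-c_*H}/r$. Therefore
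\begin{equation}
\label{cross}
\frac{u(x)}{v(x)}\ge e^{2c_*H}\,\frac{u(x')}{v(x')} .
\end{equation}

Cover the segment from $x$ to $x'$ by a chain of at most $C_a$ overlapping balls $B(w,\rho/3)$ centred on it, where $C_a$ depends on $a$ only. The poles $y,y'$ lie outside $B(w,(a+1)\rho)$. If $B(w,2\rho/3)$ misses $W_s$, then $u/v$ varies by at most a constant factor on $B(w,\rho/3)$, by Harnack's inequality. Otherwise there is a $\xi\in W_s$ with $B(w,\rho/3)\subset B(\xi,\rho)$ and $u,v\in\cH(W_s,B(\xi,a\rho))$, so that $u/v$ varies by a factor at most $\Theta_{W_s,a}(\rho)$. Each overlap contains points outside $W_s$. Hence \eqref{cross} implies
\[
r^{-2c_*c_3}\le\big(C\vee\Theta_{W_s,a}(\rho)\big)^{C_a}.
\]
Since $r<4(a+1)\rho$, the lower bound in Theorem \ref{T2}(b) follows.

\section{Proof of Theorems \ref{T3}--\ref{T4}}
\label{S.4}

\subsection{Good shells}
\label{S.4.1}

Put $\Sigma=\{1/2<|y|<2\}$ and $\Sigma^+=\{1/3<|y|<3\}$. For $z\in\R^3$ and $j\in\Z$, let $\Sigma_j(z)$ and $\Sigma_j^+(z)$ be their images under $y\mapsto z+10^{-j}y$. For fixed $z$, the shells $\Sigma_j^+(z)$ have disjoint closures. Call $\Sigma_j(z)$ \emph{$\Gamma$-good} if, for all closed $A\subset W$ and all $u,v\in\cH(A,\Sigma_j(z))$, the ratio $u/v$ varies by a factor at most $\Gamma$ on $\partial B(z,10^{-j})\setminus A$.

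\begin{lemma}
\label{Lgood}
There is a constant $\Gamma_0>1$ with the following property. For every starting point, every $z$ and every set $\mathcal J$ of $n\ge4$ consecutive integers, the probability that fewer than $n/4$ of the shells $\Sigma_j(z)$, $j\in\mathcal J$, are $\Gamma_0$-good is at most $2\cdot10^{-7n}$.
\end{lemma}

\begin{proof}
If the path starts in some $\Sigma_j^+(z)$, then discard it up to its exit from that shell, and call this $j$ \emph{initial}. Divide the remaining path as follows. A \emph{visit with label} $j\in\mathcal J$ begins when the path hits $\overline{\Sigma_j(z)}$, and ends when it next leaves $\Sigma_j^+(z)$. Consecutive labels differ by at most $1$.

Apply the construction preceding \eqref{steps} to the smallest closed shell around $z$ that contains all $\Sigma_j^+(z)$, $j\in\mathcal J$. Here $r_2/r_1\le10^n$. During a visit, $|\beta-z|$ changes by a factor at least $3/2>(6/5)^2$, so each visit contains one of the times $\sigma_i$, $i<N$. By \eqref{steps}, there is an absolute constant $L\in\N$ such that more than $Ln$ visits occur with probability at most $10^{-7n}$.

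Let $\Lambda$ be the function of Section \ref{S.3.1} for
\[
l=4L,\qquad D_0=\{3/4<|y|<4/3\},\qquad D_1=\{2/3<|y|<3/2\},\qquad D=\Sigma .
\]
Call $j$ \emph{bad} if $\Lambda(10^j(W-z))>t$, where $t$ will be chosen large. By Lemma \ref{Lbhp}, if $j$ is not bad, then $\Sigma_j(z)$ is $\Gamma_0$-good with $\Gamma_0=e^{C(1+t)}$. Whether a non-initial $j$ is bad is determined by the traces of the visits with label $j$.

Let $\mu$ be normalised surface measure on $\partial\Sigma$. Let $\nu$ be the law of the trace of Brownian motion started from $\mu$ and stopped on leaving $\Sigma^+$. By the formulas for the Poisson kernels of a ball and its exterior, the hitting distribution of $\overline\Sigma$ from any point outside $\Sigma^+$ is at most $C_5\mu$, with $C_5\ge1$ a constant. Fix a sequence of $m$ labels. By the strong Markov property, the joint law of the rescaled traces of the visits, restricted to the event that this is the sequence of labels, is at most $C_5^m\nu^{\otimes m}$.

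Suppose that $m\le Ln$ and that more than $3n/4$ indices are bad. At most $n/4$ labels occur more than $4L$ times. So at least $n/2-1\ge n/4$ bad indices are non-initial and occur at most $4L$ times. Under $\nu^{\otimes m}$, visits with different labels are independent. By \eqref{tail} and the monotonicity of $\Lambda$, a union of at most $4L$ independent traces with law $\nu$ has $\Lambda>t$ with probability at most $Ce^{-ct}$, which is less than $1$ for large $t$. Summing over the sequences of labels and the subsets of $\mathcal J$, we bound the probability of the event under consideration by
\[
\sum_{m=0}^{Ln}n\,(3C_5)^m\,2^n\,(Ce^{-ct})^{n/4}.
\]
For $t$ large enough, independently of $n$, this is at most $10^{-7n}$.
\end{proof}

From now on, good means $\Gamma_0$-good. The grid $\mathbb G_n=10^{-2n}\Z^3\cap B(0,n)$ has at most $Cn^310^{6n}$ points. By Lemma \ref{Lgood} and the Borel--Cantelli lemma, the following hold a.s.
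\begin{itemize}
\item[(G1)] For all large $n$ and all $z\in\mathbb G_n$, at least $n/4$ of the shells $\Sigma_j(z)$, $n\le j<2n$, are good.
\item[(G2)] The shell $\Sigma_j(0)$ is good for infinitely many negative $j$.
\end{itemize}
We fix a path for which (G1), (G2) and Theorem \ref{T1}(a) hold, and for which $\Gamma<\infty$ in Theorem \ref{T2}(a) for all pairs of balls with rational centres and radii. The rest of the argument is deterministic.

\subsection{H\"older continuity}
\label{S.4.2}

Let $B,A,u,v,y,y'$ be as in Theorem \ref{T3}, and put $f=u/v$, normalised so that $f(y')=1$. Placing two rational balls between $B(x,3r/2)$ and $B(x,2r)$, we see that $f\le C_B$ on $B(x,3r/2)\setminus A$. It is therefore enough to consider
\[
10^{-2n-2}<|y-y'|\le10^{-2n}
\]
with $n$ large, depending on $B$ and the path only. Choose $z\in\mathbb G_n$ with $|z-y|<10^{-2n}$. For $j\ge n$, let $O_j$ be the oscillation of $f$ on $B(z,2\cdot10^{-j})\setminus A$. Then $O_j$ is non-increasing, $O_n\le C_B$, and $|f(y)-1|\le O_{2n}$.

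Suppose that $\Sigma_j(z)$ is good, and let $f_-$ be the infimum of $f$ on $B(z,2\cdot10^{-j})\setminus A$. For $\lambda<f_-$ we have $u-\lambda v\in\cH(A,\Sigma_j(z))$. Comparing this function with $v$ and letting $\lambda\uparrow f_-$, we obtain
\[
\sup(f-f_-)\le\Gamma_0\inf(f-f_-)\quad\text{on }\partial B(z,10^{-j})\setminus A .
\]
So the oscillation of $f$ on this sphere is at most $(1-\Gamma_0^{-1})O_j$. By the maximum principle, bounds $\lambda_1v\le u\le\lambda_2v$ extend from the sphere to the ball inside it. Hence $O_{j+1}\le(1-\Gamma_0^{-1})O_j$. By (G1),
\[
|f(y)-1|\le C_B\,(1-\Gamma_0^{-1})^{n/4}.
\]
This proves Theorem \ref{T3}, with $\alpha=-\log(1-\Gamma_0^{-1})/(8\log10)$.

\subsection{Martin boundary}
\label{S.4.3}

Let $A\subset W$ be closed. The set $\Omega=\R^3\setminus A$ is connected, and is open and dense in $\R^3\cup\{\infty\}$. For $x\in\Omega$, the function $G(x,\cdot)$ belongs to $\cH(A,\R^3\setminus\{x\})$ and tends to $0$ at infinity.

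\medskip\noindent
$\bullet$ \emph{Extension of the kernel.} By Theorem \ref{T3}, $\cM(x,y)$ has a positive finite limit $\cM(x,\xi)$ as $y\to\xi\in A$. The same is true for $\xi=\infty$. Indeed, by the maximum principle, bounds on $\cM(x,\cdot)$ extend from a large sphere to its exterior. One large good shell thus bounds $\cM(x,\cdot)$ above and below near infinity. As in Section \ref{S.4.2}, each further good shell reduces the oscillation on the exterior by a factor $1-\Gamma_0^{-1}$, and (G2) provides infinitely many. So each $\cM(x,\cdot)$ extends continuously to $A\cup\{\infty\}$. By Harnack's theorem, $\cM(\cdot,\xi)$ is harmonic on $\Omega$, and it equals $1$ at $x_0$.

\medskip\noindent
$\bullet$ \emph{Behaviour away from the pole.} Let $\xi\in A\cup\{\infty\}$. By (G1) if $\xi\in A$, and by (G2) if $\xi=\infty$, every neighbourhood of $\xi$ contains a good shell whose closure separates $\xi$ from the complement of that neighbourhood. Take such a shell that separates $\xi$ from $x_0$. Let $\Pi$ be its middle sphere, and fix $w\in\Pi\setminus A$. For $y\in\Omega$ close to $\xi$,
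\[
\cM(\cdot,y)\le\Gamma_0\,\frac{\cM(w,y)}{G(w,x_0)}\,G(\cdot,x_0)\quad\text{on }\Pi\setminus A .
\]
By the maximum principle, this inequality extends to the side of $\Pi$ that does not contain $\xi$. It persists in the limit $y\to\xi$. Since $\Pi$ can be taken arbitrarily close to $\xi$, we conclude that
\begin{equation}
\label{pole}
\cM(\cdot,\xi)\in\cH(A,\R^3\setminus\{\xi\}),\qquad\text{and}\qquad\lim_{|x|\to\infty}\cM(x,\xi)=0\ \text{ if }\xi\ne\infty .
\end{equation}

\medskip\noindent
$\bullet$ \emph{Separation of points.} Suppose that $\cM(\cdot,\xi)=\cM(\cdot,\xi')$ with $\xi\ne\xi'$. By \eqref{pole} for both points, this function belongs to $\cH(A,\R^3)$ and tends to $0$ at infinity. It vanishes by the maximum principle, which contradicts its value at $x_0$. Hence $\R^3\cup\{\infty\}$ is the Martin compactification of $\Omega$.

\medskip\noindent
$\bullet$ \emph{Minimality.} Let $h=\cM(\cdot,\xi)$, and let $u$ be harmonic on $\Omega$ with $0\le u\le h$. Put $g=u-\lambda h$, where $\lambda=\inf_\Omega u/h$, and suppose that $g\not\equiv0$. Then $0<g\le h$, so $g$ also has the properties in \eqref{pole}. On each sphere $\Pi$ as above, $g/h$ varies by a factor at most $\Gamma_0$. By the maximum principle, the same is true on the side of $\Pi$ that does not contain $\xi$. Letting $\Pi$ approach $\xi$, we obtain
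\[
\sup_\Omega\frac gh\le\Gamma_0\inf_\Omega\frac gh=0,
\]
a contradiction. Thus $u=\lambda h$, which completes the proof of Theorem \ref{T4}.

\end{document}
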